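# Outage Probability of the MIMO Free-Space Optical Channel from the Wave Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reliability of a free-space optical link at high signal-to-noise ratio (SNR) is set by the probability of a deep fade. This probability is normally taken from a postulated distribution, and the common choices give incompatible answers. We derive it from the white-noise paraxial wave equation, for a turbulence spectrum with finite outer scale and no inner scale, at any fixed path length and turbulence strength. For $M$ lasers and $N$ point apertures, we prove that the matrix of received fields has a smooth, strictly positive density. The SNR exponent with pulse-position modulation is therefore $MN/2$ times the Singleton bound, however weak the turbulence and however close the apertures. For plane waves and apertures of positive area, we prove that in Kolmogorov turbulence the received power falls below $\epsilon$ with probability $\exp(-\epsilon^{-6/5+o(1)})$. The outage probability is then $\exp(-\mathsf{snr}^{3/5+o(1)})$, a decay that none of the lognormal, exponential and gamma-gamma models exhibits.

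## I. Introduction

Atmospheric turbulence makes the power received over a free-space optical (FSO) link fluctuate. This *scintillation* is slow enough that a codeword sees only a few realisations of it. The natural performance measure is thus the outage probability, which at high SNR depends only on the lower tail of the received power.

Letzepis and Guillén i Fàbregas [1] computed the outage SNR exponents of the multiple-input multiple-output (MIMO) FSO channel with pulse-position modulation (PPM) for lognormal, exponential and gamma-gamma scintillation. They later treated lognormal-Rice and I-K scintillation [2]. Even the order of growth of $-\log P_{\rm out}$ changes with the model, as does the number of lasers needed for nonzero delay-limited capacity. These distributions are proposed on heuristic grounds [3], [4] and then compared with simulations [5], [6] or measurements [7]. Such comparisons cannot determine the limiting tail.

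The accepted physical description of the link is the white-noise paraxial, or Itô–Schrödinger, equation [4], [8]. Garnier and Sølna [9] analysed its fourth moments. Gu and Komorowski [10] and Bal and Nair [11] proved Gaussian limit theorems under weak-coupling scalings, but convergence in distribution does not control the tail of a fixed link. Kolokolov and Lebedev [12] studied the high-intensity tail by physical arguments. At the low end, the occurrence of phase dislocations [13] suggests that the irradiance at a point has positive density at zero, as in Rice-type models. We know of no proof of this, and of no derivation of the lower tail for an aperture of positive area.

In this paper we obtain both tails from the wave equation, with no assumption of weak or strong scattering. Point apertures obey a power law whose exponent does not depend on the turbulence. Finite apertures obey a stretched exponential law whose exponent depends only on the slope of the turbulence spectrum. From these laws we obtain the outage behaviour with channel state information at the receiver (CSIR), and also at the transmitter (CSIT).

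Section II defines the system, and Section III states the two deep-fade laws. Section IV recalls the outage probability. Sections V and VI treat the CSIR and CSIT cases, and Section VII concludes. The deep-fade laws are proved in the Appendices.

## II. System Model

We use the signalling model of [1]. A code of rate $R_c\in(0,1)$ is mapped to $Q$-ary PPM, giving rate $R=R_c\log_2Q$. The same symbol is sent from $M$ mutually incoherent lasers, and the outputs of $N$ apertures are added. In block $b=1,\dots,B$ the receiver observes
$$\mathbf y_b=\sqrt{p_b}\,H_b\,\mathbf x_b+\mathbf z_b,$$
where $\mathbf z_b$ is standard Gaussian noise. The $H_b$ are independent copies of the normalised received optical power $H$.

We take $H$ from the wave equation. In units where the path has length one, the field of each laser solves the Stratonovich equation
$$du=\tfrac i2\Delta u\,dz+iu\circ dW(z,x),\qquad 0\le z\le1,\quad x\in\mathbb R^2.\tag{1}$$
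The medium $W$ is a real centred Gaussian field with
$$\mathbb E[W(z,x)W(z',x')]=\min(z,z')\int e^{ik\cdot(x-x')}\Phi(k)\,dk.$$
The spectrum $\Phi$ is even and continuous, and
$$\Phi(k)\asymp(1+|k|)^{-2-\nu},\qquad 0<\nu<2.\tag{2}$$
Here $\asymp$ means that the ratio is bounded above and below by positive constants. Kolmogorov turbulence with a finite outer scale (the von Kármán spectrum) has $\nu=5/3$. Path length and turbulence strength affect only the constants in (2), which are arbitrary.

We consider two receivers.

*Point apertures.* These lie at distinct points $x_1,\dots,x_N$. The lasers emit either plane waves $e^{i\theta_m\cdot x}$ with distinct tilts, or spherical waves from distinct points $a_m$. All waves cross the same medium. Let $T_{nm}$ be the field of laser $m$ at $(1,x_n)$ divided by its value in vacuum. Then
$$H=\frac1{MN}\sum_{n,m}|T_{nm}|^2.$$

*Finite apertures.* Their union is a nonempty bounded open set $A$. The lasers emit plane waves and, as in [1], cross independent media. Then
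$$H=\frac1{M|A|}\sum_m\int_A|u_m(1,x)|^2dx.$$

## III. Scintillation Distributions

Let $F_H(\epsilon)=\Pr(H\le\epsilon)$.

**Theorem 3.1.** *For point apertures, $T$ has a density $f_T$ on $\mathbb C^{N\times M}$ that is smooth, rapidly decreasing and everywhere positive. In particular,*
$$F_H(\epsilon)\sim f_T(0)\frac{(\pi MN\epsilon)^{MN}}{(MN)!},\qquad\epsilon\to0.\tag{3}$$
*The bound $F_H(\epsilon)\ge c\epsilon^{MN}$ for small $\epsilon$ remains true if (2) is replaced by the assumption that $\Phi$ is positive, bounded and integrable.*

*Proof:* See Appendix B.

The last statement covers spectra with an inner scale.

**Theorem 3.2.** *For finite apertures there is $c>0$ such that, for every $\delta'>0$ and all sufficiently small $\epsilon$,*
$$\exp(-\epsilon^{-2/\nu-\delta'})\le F_H(\epsilon)\le\exp(-c\,\epsilon^{-2/\nu}).\tag{4}$$
*For Kolmogorov turbulence, $2/\nu=6/5$.*

*Proof:* See Appendices C and D.

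The exponent can be understood by counting modes. The aperture receives about $K^2$ modes of spatial frequency about $K$. Scattering puts total power about $K^{-\nu}$ into them, and a fade below that level must suppress most of them. This count is familiar from small-ball problems for Gaussian fields [14]. Here the field is not Gaussian, and events of probability $e^{-K^2}$ include strong focusing and deflection. Appendix C shows that these effects offer no cheaper way to darken the aperture. Appendix D constructs media that darken it at essentially the stated cost.

## IV. Information Theoretic Preliminaries

Let $I^{\rm awgn}(\rho)$ be the mutual information of PPM in Gaussian noise at SNR $\rho$. It increases continuously from $0$ to $\log_2Q$. Define $\mathsf{snr}_R$ by $I^{\rm awgn}(\mathsf{snr}_R)=R$. The outage probability is
$$P_{\rm out}=\Pr\Big(\frac1B\sum_bI^{\rm awgn}(p_bH_b^2)<R\Big).$$
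We write $\kappa=1+\lfloor B(1-R_c)\rfloor$ for the Singleton bound.

## V. Outage Probability Analysis with CSIR

Here $p_b=\mathsf{snr}$ in every block.

**Theorem 5.1.** *As $\mathsf{snr}\to\infty$, the following hold.*

*(a) For point apertures, if $B(1-R_c)$ is not an integer, then $P_{\rm out}\asymp\mathsf{snr}^{-MN\kappa/2}$.*

*(b) For finite apertures and all $M,N,B,R_c$, we have $P_{\rm out}=\exp(-\mathsf{snr}^{1/\nu+o(1)})$.*

*Proof:* In (a), $B-\kappa<BR_c<B-\kappa+1$. Hence there are $0<\rho_0<\rho_1$ such that outage occurs if $\kappa$ blocks have SNR below $\rho_0$, and only if $\kappa$ blocks have SNR below $\rho_1$. Now apply (3).

For (b), let $\pi_R=\Pr(\mathsf{snr}\,H^2<\mathsf{snr}_R)$. Then $\pi_R^B\le P_{\rm out}\le B\pi_R$, and (4) applies. ∎

Table I compares these results with [1]. The gamma-gamma parameters are denoted by $\alpha_1,\alpha_2$.

**Table I.** Growth of $-\log P_{\rm out}$ for $\nu=5/3$ and non-integer $B(1-R_c)$.

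| Scintillation | $-\log P_{\rm out}$ |
|---|---|
| Lognormal [1] | of order $(\log\mathsf{snr})^2$ |
| Exponential [1] | $\frac12MN\kappa\log\mathsf{snr}$ |
| Gamma-gamma [1] | $\frac12MN\kappa\min(\alpha_1,\alpha_2)\log\mathsf{snr}$ |
| Wave equation, point apertures | $\frac12MN\kappa\log\mathsf{snr}$ |
| Wave equation, finite apertures | $\mathsf{snr}^{3/5+o(1)}$ |

For point apertures, the exponent usually reserved for very strong turbulence holds at every strength. The lognormal model, and the gamma-gamma model with $\min(\alpha_1,\alpha_2)>1$, understate the outage probability by an unbounded factor. The full diversity $MN$ is obtained without any independence between paths.

For finite apertures, all three models overstate the outage probability. Adding lasers, apertures or blocks leaves the exponent $3/5$ unchanged.

## VI. Outage Probability Analysis with CSIT

For $B=1$ and a long-term power constraint, zero outage requires transmit power at least $\mathsf{snr}_R/H^2$. The delay-limited capacity is therefore $I^{\rm awgn}(\mathsf{snr}/\mathbb E[H^{-2}])$ [1].

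**Corollary 6.1.** *Let $B=1$. At every turbulence strength, the delay-limited capacity with point apertures is nonzero if and only if $MN\ge3$. With finite apertures it is always nonzero.*

*Proof:* By (3), $\mathbb E[H^{-2}]$ is finite exactly when $MN>2$. By (4), it is always finite. ∎

## VII. Conclusion

We have determined the deep-fade laws of the FSO channel from the wave equation, together with the resulting outage behaviour. Several questions remain. The lower bound in (4) loses $o(1)$ in the exponent, and (4) is proved only for plane waves and zero inner scale. We also have not located the SNR at which the asymptotic laws take over. In weak turbulence $f_T(0)$ may be very small, so fitted models may remain accurate at moderate outage levels.

## Appendix A: Preliminaries

Write $p=-i\nabla$, $U_0(z)=e^{iz\Delta/2}$ and $\sigma^2=\int\Phi$. Unmarked norms are Hilbert space norms or the associated operator norms, and HS denotes the Hilbert–Schmidt norm. Constants $c,C>0$ may change between lines and never depend on the large parameter $K$. Fix a smooth radial function $0\le\chi\le1$ that equals one on the unit disc and vanishes outside the disc of radius two.

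### A. The scattering series

Write $dW=\int e^{ik\cdot x}\hat W(ds,dk)$. The propagator of (1) is given by its Wiener chaos expansion,
$$U(z,z')=e^{-\sigma^2(z-z')/2}\sum_{n\ge0}i^n\int U_0(z-s_n)e^{ik_n\cdot x}\cdots e^{ik_1\cdot x}U_0(s_1-z')\prod_{l=1}^n\hat W(ds_l,dk_l),\tag{5}$$
integrated over $z'<s_1<\dots<s_n<z$. This series also defines the propagation of plane and spherical waves. We call $(s_l,k_l)$ a *jump*. Each integrand is $e^{ik\cdot x}$ times a unimodular Fourier multiplier, where $k=\sum k_l$ is the total jump.

For an integer $J$, let $[s]=\lfloor Js\rfloor/J$. Replacing each $U_0(s-s')$ in (5) by $U_0([s]-[s'])$ gives the *split-step* propagator. It multiplies by $e^{i(W(t')-W(t))}$ between grid points and applies $U_0(1/J)$ at grid points. By dominated convergence in (5), it and its adjoint converge strongly in mean square as $J\to\infty$. In particular, $U$ is unitary on $L^2$.

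Let $\mathcal H$ be the space of real functions $V=\int e^{ik\cdot x}\hat V(k)dk$ with
$$\|V\|_{\mathcal H}^2=\int|\hat V|^2/\Phi<\infty.$$
By (2), this norm is equivalent to the Sobolev norm of order $1+\nu/2$. A *control* is an element $V$ of $L^2([0,1];\mathcal H)$, with norm $\|V\|_{\rm CM}$. The medium $W+V$ is obtained by adding $\hat V(s,k)\,ds\,dk$ to $\hat W$. Its series contains both *noise jumps* and *control jumps*. The Cameron–Martin formula and the Cauchy–Schwarz inequality give, for any event $E$,
$$\Pr(W\in E)\ge e^{-\|V\|_{\rm CM}^2}\Pr(W+V\in E)^2.\tag{6}$$

**Lemma A.1.** *Let $q\ge2$, and let $\mathcal X$ be a Hilbert space or the Schatten class $S_q$. For a deterministic $\mathcal X$-valued integrand $G$ on ordered times,*
$$\Big\|\int G\prod_{l=1}^n\hat W(ds_l,dk_l)\Big\|_{L^q(\mathcal X)}\le C_q^n\Big(\int\|G\|_{\mathcal X}^2\prod_l\Phi(k_l)\,ds_l\,dk_l\Big)^{1/2}.$$

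*Proof:* Martingale differences in $L^q(\mathcal X)$ satisfy $\|\sum d_j\|^2\le(q-1)\sum\|d_j\|^2$ [15]. Apply this to adapted step functions in $(s,k)$, treating the cells at $k$ and $-k$ together. This bounds a single stochastic integral. Approximation and iteration finish the proof. ∎

We mostly use the lemma as follows. Suppose that each integrand of a series has norm at most $a\prod w_1(k_l)\prod w_2(k_{l'})$, with products over the noise and control jumps respectively. Suppose also that $\int w_1^2\Phi\le C$ and $\iint w_2|\hat V|\le C$. Then the terms with $n$ noise jumps and $j$ control jumps have $L^q$ norm at most
$$a\,C^{n+j}/(\sqrt{n!}\,j!).\tag{7}$$
The whole series is thus $O(a)$. The terms with a noise jump in a given interval of length $\tau$ sum to $O(a\sqrt\tau)$.

### B. A martingale estimate

**Lemma A.2.** *Let $Z$ be a Brownian stochastic integral in a real Hilbert space, with initial value $Z_0$, on a time interval of length at most one. Suppose its diffusion operator satisfies $\|\Sigma_s\|^2\le\mu$, and put $\mathsf t_s=\|\Sigma_s\|_{\rm HS}^2$. For $\lambda>0$, the following hold outside an event of probability $2e^{-\lambda^2/2\mu}$.*

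1. *If $Z_0=0$, then $\sup\|Z_s\|\le2\lambda+\frac1{2\lambda}\int\mathsf t_s\,ds$.*
2. *If $\mathsf t_s\le C\|Z_s\|^2$, then $\sup\|Z_s\|\le e^{C/2}(\|Z_0\|+2\lambda)$.*
3. *If the final value of $Z$ has norm at most $\lambda$, then $\int\mathsf t_s\,ds\le16\lambda^2+\mu$.*

*Proof:* Put $\varphi=(\lambda^2+\|Z\|^2)^{1/2}$. Itô's formula gives
$$d\varphi=d\mathsf m+\frac{\mathsf t-\mathsf t'}{2\varphi}\,ds,\qquad0\le\mathsf t'\le\min(\mu,\mathsf t),$$
where $\mathsf m$ is a martingale with quadratic variation at most $\mu$. Exclude the event $\sup|\mathsf m|>\lambda$. Part 1 is immediate, and part 2 follows from Gronwall's inequality.

In part 3, the final value of $\varphi$ is at most $2\lambda$. The drift is nonnegative, so $\varphi\le4\lambda$ throughout. Hence $\int(\mathsf t-\mu)\,ds/(8\lambda)\le2\lambda$. ∎

## Appendix B: Proof of Theorem 3.1

Write $\iota=(n,m)$. Evaluating the free propagators in (5) shows that the integrand of $T_\iota$ is
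$$\exp\Big(i\sum_lk_l\cdot r_\iota(s_l)-\frac i2\sum_{l,l'}\Gamma(s_l,s_{l'})\,k_l\cdot k_{l'}\Big).\tag{8}$$
For plane waves,
$$r_\iota(s)=x_n-(1-s)\theta_m,\qquad\Gamma(s,s')=1-\max(s,s').$$
For spherical waves,
$$r_\iota(s)=a_m+s(x_n-a_m),\qquad\Gamma(s,s')=\min(s,s')(1-\max(s,s')).$$
The $r_\iota$ are distinct affine maps. Both $\Gamma(s,s')^{-1/2}$ and $\Gamma(s,s)^{-1/2}$ are integrable. By (7), $T$ is smooth in the Malliavin sense.

### A. Controls that translate the field

Let $\varphi_K$ be the $\mathcal N(0,K^2I_2)$ density. For $y\in\mathbb C^{N\times M}$, define a real control by
$$\hat V_y(s,k)=\varphi_K(k)\sum_\iota e^{-ik\cdot r_\iota(s)}\Big(y_\iota e^{i\Gamma(s,s)|k|^2/2}+\bar y_\iota e^{-i\Gamma(s,s)|k|^2/2}\Big).$$
By (2), $\|V_y\|_{\rm CM}\le CK^{\nu/2}|y|$. We claim that
$$T(W+V_y)=T(W)+ie^{-\sigma^2/2}y+\mathcal R(y),\tag{9}$$
where, for all fixed $q$ and $\rho$,
$$\Big\|\sup_{|y|\le\rho}(|\mathcal R|+|\nabla_y\mathcal R|)\Big\|_{L^q}\le CK^{-1/4}.\tag{10}$$

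To prove this, fix the noise jumps and integrate out the control jumps. Consider first one control jump carrying $y_{\iota'}$. It multiplies (8) by
$$y_{\iota'}\int_0^1\exp\Big(-\frac{K^2}2\Big|r_\iota(s)-r_{\iota'}(s)-\sum_l\Gamma(s,s_l)k_l\Big|^2\Big)ds.$$
With no noise jumps, the integral is $1$ if $\iota=\iota'$ and $O(1/K)$ otherwise. This gives the linear term in (9). With noise jumps, square the integral, apply Jensen's inequality and integrate against $\Phi(k_1)dk_1$. The result is at most
$$C\int_0^1\min\{1,(K\Gamma(s,s_1))^{-2}\}\,ds\le CK^{-1/2}\int_0^1\Gamma(s,s_1)^{-1/2}ds.$$
By Lemma A.1, these terms sum to $O(K^{-1/4})$.

Every other term has $j\ge1$ control jumps and contains a Gaussian integral
$$\int\exp\Big(i\sum_lb_l\cdot k_l-\frac i2\sum_{l,l'}\mathsf M_{ll'}k_l\cdot k_{l'}\Big)\prod_{l=1}^j\varphi_K(k_l)\,dk_l,$$
with real $b_l$ and real symmetric $\mathsf M$. Its modulus is at most
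$$|\det(I+iK^2\mathsf M)|^{-1}\le(K^2\|\mathsf M\|)^{-1/2}.$$
For one jump carrying $\bar y_{\iota'}$, we have $\mathsf M=2\Gamma(s,s)$. For $j\ge2$, the off-diagonal entries of $\mathsf M$ are $\Gamma(s_l,s_{l'})$. Integration over the ordered control times therefore gives $C^j/(Kj!)$ for the coefficients of degree $j$ in $y$. Lemma A.1 now proves (10).

### B. Smoothness

We use the following criterion [16, Sec. 2.1]. A Malliavin-smooth random vector has a Schwartz density if the smallest singular value of its derivative has negative moments of all orders.

By (9), the derivative of $T$ in direction $V_y$ is $ie^{-\sigma^2/2}y+\nabla\mathcal R(0)y$. By (10), the smallest singular value of $DT$ is therefore at least $cK^{-\nu/2}$, except with probability $C_qK^{-q/4}$. This holds for every $q$ and every large $K$, so the criterion applies.

### C. Positivity

We use a finite-dimensional shift, in the spirit of [17]. Fix $t\in\mathbb C^{N\times M}$. Choose $\rho$ large, then $K$ large, then $C$ large. By tightness and (10), there is an event $E$ of probability at least $1/2$ on which:

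- the map $y\mapsto T(W+V_y)$ is $C$-Lipschitz on $|y|\le\rho+1$;
- it takes the value $t$ at some $|y|\le\rho$, by the contraction principle applied to (9);
- the Wiener integrals of $V_y$ are bounded by $C$ for $|y|\le\rho+1$.

The Cameron–Martin formula gives, for each such $y$,
$$\Pr(|T-t|\le\epsilon)\ge c\Pr\big(E,\ |T(W+V_y)-t|\le\epsilon\big).$$
Integrate over $y$. On $E$, the set of $y$ satisfying the last inequality has volume at least $c\epsilon^{2MN}$. Thus $f_T(t)>0$. Integrating $f_T$ over a ball of radius $\sqrt{MN\epsilon}$ gives (3).

The proof of (10) used only that $\Phi$ is bounded and integrable. For a general positive continuous $\Phi$, restrict $\hat V_y$ to a large disc in $k$. It then has finite Cameron–Martin norm, and by Lemma A.1 the left side of (10) changes arbitrarily little. The preceding argument proves the last assertion of the theorem. ∎

## Appendix C: Proof of the Upper Bound in Theorem 3.2

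By (8), tilting a plane wave amounts to multiplying $\hat W$ by phases that preserve its law. In this appendix and the next, it therefore suffices to take $M=1$ and $u(0)=1$.

Let $K$ be a large integer. We prove that
$$\Pr\big(\|u(1)\|_{L^2(A)}^2<cK^{-\nu}\big)\le Ce^{-cK^2}.\tag{11}$$
We do so for the split-step propagator, again denoted by $U$. The incident field is $f=\int e^{i\xi\cdot x}\hat f(\xi)d\xi$, where $\hat f$ is a smooth probability density supported in $|\xi|\le K^{-2}$. The constants will not depend on $J$ or $f$. Letting $J\to\infty$ and $\hat f\to\delta_0$ in (5) then gives (11) for the plane wave.

Call an event *typical* if it fails with probability at most $Ce^{-cK^2}$. We use constants $\eta,r,\varepsilon_1,\tau$, chosen in this order, with $r$ large and the others small.

### A. Splitting the noise

Tile $D=[-K,K]^2$ with $4K^4$ cells of side $1/K$. Fix a smooth bump $e\ge0$ inside the unit square with $\|e\|=1$, and let $c_0=\int e$. Let $e_l$ be its normalised copy in cell $l$.

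For real coefficients, Sobolev interpolation gives
$$\Big\|\sum_l\xi_le_l\Big\|_{\mathcal H}^2\le CK^{2+\nu}\sum_l\xi_l^2.$$
With $\varkappa^2=cK^{-2-\nu}$, we may therefore write
$$W=W^0+\varkappa\sum_le_lX_l,$$
where the $X_l$ are standard Brownian motions, independent of each other and of the Gaussian field $W^0$.

Define a reference wave $v$ recursively, starting from $v(0)=f$. At a grid point $t$, *select* cell $l$ if $\|e_lv(t)\|\le2$. Let $\zeta_l$ indicate selection during the following step, and put
$$dW'=dW-\varkappa\sum_l\zeta_le_l\,dX_l.$$
During that step, set
$$v(s)=v(t)\exp\Big(i(W'(s)-W'(t))-\tfrac12(s-t)\varkappa^2\sum_l\zeta_le_l^2\Big).$$
At the next grid point, apply $U_0(1/J)$.

Let $\mathcal G$ be generated by $W^0$, the selections and the unselected increments of the $X_l$. Then $v$ is $\mathcal G$-measurable. Any given sequence of selections is an event determined by $W^0$ and the increments that this sequence leaves unselected. Given $\mathcal G$, the selected increments are therefore still independent and Brownian.

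Fix $t$ and let $s$ decrease from $t$ to $0$. Given $\mathcal G$, Itô's formula within each step shows that $U(t,s)v(s)$ is a continuous martingale from $v(t)$ to $u(t)$. Its diffusion operator is $i\varkappa U(t,s)\mathcal E_s$, where
$$\mathcal E_s\xi=\sum_l\xi_l\zeta_le_lv(s),\qquad\|\mathcal E_s\|\le2.\tag{12}$$
The norm bound holds because the cells are disjoint and $|v|$ does not increase within a step.

### B. The reference wave stays close to one

We show that for each $t\le\tau$, typically
$$\|v(t)-1\|_{L^2(D)}\le C\sqrt\tau K,\tag{13}$$
with $C$ independent of $\tau$.

The martingale just described has $\mathsf t_s\le16\varkappa^2K^4\le CK^2$. Lemma A.2(1), with $\lambda=\sqrt\tau K$, typically gives $\|u(t)-v(t)\|\le C\sqrt\tau K$.

Next, without conditioning, consider the backward martingale
$$\Xi_s=e^{-\sigma^2s/2}\,1_DU(t,s)U_0([s])\Phi(p)^{1/2}$$
in the Hilbert–Schmidt class. It starts from norm at most $CK$. Its diffusion operator on $\mathcal H$ is bounded, because $\|V\Phi(p)^{1/2}\|_{\rm HS}=C\|V\|$. Moreover,
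$$\mathsf t_s\le\|1_DU(t,s)(\Phi*\Phi)(p)^{1/2}\|_{\rm HS}^2\le C\|\Xi_s\|_{\rm HS}^2,$$
since (2) implies $\Phi*\Phi\le C\Phi$. By Lemma A.2(2), typically $\sup_s\|\Xi_s\|_{\rm HS}\le CK$.

Finally, put $f_s=e^{-\sigma^2s/2}U_0([s])f$. The backward martingale $1_DU(t,s)f_s$ runs from $1_Df_t$ to $1_Du(t)$. Its diffusion operator $V\mapsto i1_DU(t,s)(f_sV)$ is bounded, because $|f_s|\le1$.

The function $f_s$ is a superposition of waves $e^{i\xi\cdot x}$ with $|\xi|\le1$ and total weight at most one. Since $\Phi(k+\xi)\le C\Phi(k)$ for such $\xi$, this martingale has $\mathsf t_s\le C\|\Xi_s\|_{\rm HS}^2$. Lemma A.2(1) typically gives
$$\|u(t)-f_t\|_{L^2(D)}\le C\sqrt\tau K.$$
On $D$ we have $|f_t-1|\le C(\tau+1/K)$. This proves (13).

### C. The received modes stay localised

Divide a square inside $A$ into $n=\lfloor\varepsilon_1K\rfloor^2$ equal squares. Place a normalised copy of $e$ in each, and let $P$ project onto their span. Put $G_s=U(1,s)^*P$, so that $G_sG_s^*$ is a projection of rank $n$.

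Fix $t\le\tau$, and let $\mathcal O$ be any of
$$\frac{8p}{c_0K},\qquad\frac{2x}K,\qquad\frac{x+(1-[t])p}r.\tag{14}$$
We claim that, typically,
$$\operatorname{tr}G_t^*(1-\chi(\mathcal O))G_t\le\eta n.\tag{15}$$
The gain comes from orthonormality, as in the inequalities for orthonormal systems of [18].

For $s\ge t$, write
$$\mathcal O_s=U_0([s]-[t])\,\mathcal O\,U_0([s]-[t])^*=ax+a_s'p.$$
In the first two cases $|a_s'|\le C/K$, and in the third $|a_s'|\le1/r$. Run
$$Y_s=\operatorname{tr}G_s^*\chi(\mathcal O_s)G_s$$
backwards from $s=1$. It is continuous across grid points. Since $1-\chi(y)\le|y|^2$,
$$n-Y_1\le C(\varepsilon_1^2+r^{-2}+K^{-2})n.$$

The Itô drift of $Y$ is
$$\int\Phi(k)\operatorname{tr}G_s^*\big(\chi(\mathcal O_s+a_s'k)-\chi(\mathcal O_s)\big)G_s\,dk.$$
Its modulus is at most $n\int\Phi(k)\min(1,C|a_s'||k|)\,dk$. Our choice of constants makes both this and $n-Y_1$ at most $\eta n/3$.

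The martingale coefficient in direction $V$ has modulus
$$|\operatorname{tr}G_s^*[V,\chi(\mathcal O_s)]G_s|\le\sqrt n\,\|[V,\chi(\mathcal O_s)]\|_{\rm HS}.$$
If $a_s'=0$, the commutator vanishes. Otherwise, conjugation by a quadratic phase fixes $V$ and turns $\mathcal O_s$ into $a_s'p$. Thus
$$\|[V,\chi(\mathcal O_s)]\|_{\rm HS}^2=\iint|\hat V(k)|^2\,|\chi(a_s'(\xi+k))-\chi(a_s'\xi)|^2d\xi\,dk\le C\|\nabla V\|^2\le C\|V\|_{\mathcal H}^2.$$
The constant is independent of $a_s'$, because the Dirichlet integral of $\chi$ is scale invariant in two dimensions. The quadratic variation of $Y$ is therefore at most $Cn$. A deviation of $\eta n/3$ has probability at most $2e^{-cn}$, which proves (15).

### D. Completing the bound

Let $\mathcal E^0\xi=\sum_l\xi_le_l$. For every $g\in L^2$,
$$\|(\mathcal E^0)^*g\|\ge\tfrac12c_0\|g\|-2\|1_{|p|>c_0K/4}\,g\|-\|1_{D^c}g\|.$$
To see this, extend the tiling to the plane. The Poincaré inequality on each cell then gives the lower bound $c_0\|g\|-2K^{-1}\|\nabla g\|$. Apply this to the low-frequency part of $g$, and discard the cells outside $D$.

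Using (15) for the first two operators in (14), we obtain
$$\|G_t^*\mathcal E^0\|_{\rm HS}\ge(c_0/2-3\sqrt\eta)\sqrt n.\tag{16}$$

Let $F=\chi(\mathcal O)$ for the third operator in (14). Up to quadratic phases, $F$ is convolution with a kernel of $L^2$ norm at most $Cr$. Hence
$$\|F(e_l(\zeta_lv-1))\|\le Cr\|e_l(\zeta_lv-1)\|_{L^1}\le Cr\|v-1\|_{L^2(\text{cell }l)}.$$
On a selected cell, the last step is Cauchy–Schwarz. On an unselected cell, $\|e_lv\|>2$ throughout the step. Then $\|e_l(v-1)\|\ge1$, so $\|v-1\|_{L^2(\text{cell }l)}\ge c/K$, which again suffices.

Splitting $G_t=(1-F)G_t+FG_t$ and using (12), (13) and (15), we get
$$\|G_t^*(\mathcal E_t-\mathcal E^0)\|_{\rm HS}\le3\sqrt{\eta n}+Cr\sqrt\tau K.$$
For small $\eta$ and $\tau$, this and (16) show that typically
$$\|G_t^*\mathcal E_t\|_{\rm HS}^2\ge c_0^2n/16.$$
The failure probability is uniform in $t\le\tau$. By Fubini's theorem and Markov's inequality, the bound typically holds for at least half of the times in $[0,\tau]$.

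Given $\mathcal G$, the backward martingale $PU(1,s)v(s)$ ends at $Pu(1)$. It has $\mu=4\varkappa^2$, and we have just shown that typically
$$\int\mathsf t_s\,ds\ge c_0^2\varkappa^2n\tau/32.$$
Apply Lemma A.2(3), with $\lambda^2$ a small multiple of $\varkappa^2n\tau$. Typically, $\|Pu(1)\|^2>\lambda^2\ge cK^{-\nu}$. Since $\|Pu(1)\|\le\|u(1)\|_{L^2(A)}$, this proves (11). Taking $K\asymp\epsilon^{-1/\nu}$ gives the upper bound in (4). ∎

## Appendix D: Proof of the Lower Bound in Theorem 3.2

We add two controls to the medium. A phase grating near the receiver casts a shadow on $A$. A weak hologram near the transmitter cancels the light that remains. Both devices are classical in Fourier optics [19].

Fix $0<\beta<\nu/2$ and $0<\delta<1/10$, and put $\gamma=(\nu/2-\beta)/2$. Set
$$\Lambda=K^\delta,\qquad\tau=\Lambda^{-1},\qquad r=\Lambda^{\gamma/4},\qquad\rho=\Lambda^{-\gamma/2},\qquad\eta=\delta\gamma^2/100.$$
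Suppose $A\subset\{|x|\le a\}$, and define
$$\chi_A=\chi(x/a),\qquad\chi_r=\chi(x/r),\qquad\omega=\chi(x/K^2),\qquad\Pi_\lambda=1_{|p|\le\lambda}.$$

We work with the Hilbert norm
$$\|f\|_*^2=\|f\|^2+\Lambda^{-2\beta}\int_{1/K\le|\ell|\le1}\frac{\|f(\cdot+\ell)-f\|^2}{|\ell|^{2+2\beta}}\,d\ell.\tag{17}$$
By Plancherel's theorem, $\|f\|_*=\|\mathsf w(p)f\|$, where
$$\mathsf w(p)\asymp(1+\min(|p|,K)/\Lambda)^\beta.$$
Write $\|\cdot\|_{\rm op}$ for the corresponding operator norm. Then $\|e^{ik\cdot x}\|_{\rm op}\le C(1+|k|/\Lambda)^\beta$. In particular, the three spatial cutoffs have bounded operator norms.

### A. The grating

Let $j_0$ be a zero of the Bessel function $J_0$. Take a smooth real $\psi$ that equals one for $|x|\le2a+2$ and vanishes for $|x|\ge2a+3$. Let $k_0=((4a+5)\Lambda,0)$, and put
$$\phi=j_0\psi\cos(k_0\cdot x).$$
The first control $V_0$ equals $\Lambda^5\phi$ on $[1-\tau,1-\tau+\Lambda^{-5}]$ and vanishes elsewhere. It satisfies
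$$\|V_0\|_{\rm CM}^2\le C\Lambda^9,\qquad\iint(1+|k|/\Lambda)^3|\hat V_0|\le C.$$

Let $S_0$ be the propagator across $[1-\tau,1]$ with potential $V_0$ and no noise. We claim that
$$\|\chi_AS_0e^{i\xi\cdot x}\|_*\le C\Lambda^{-2},\qquad|\xi|\le\Lambda.\tag{18}$$

Moving every jump of $S_0$ to time $1-\tau$ changes the phase of its integrand by at most $\Lambda^{-5}(\Lambda+\sum|k_l|)^2$. Up to an error $O(\Lambda^{-2})$ in $C^1$, we may therefore replace $S_0$ by $U_0(\tau)e^{i\phi}$. Now
$$e^{i\phi}=\sum_{l\in\mathbb Z}i^l\psi_le^{ilk_0\cdot x},\qquad\psi_l=J_l(j_0\psi).$$
Up to a phase, the $l$th order contributes $(U_0(\tau)\psi_l)(x-\tau\xi-l\tau k_0)$.

For $|x|\le2a$, the function $\psi_l$ vanishes near this point. For $l=0$ this is because $J_0(j_0)=0$. For $l\ne0$ the point lies outside the support of $\psi$. Taylor expansion in $\tau$ to third order thus bounds the contribution and its gradient by
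$$C(1+|l|)\Lambda\tau^3\int(1+|k|)^7|\hat\psi_l|.$$
These bounds are summable in $l$, and (18) follows.

### B. Estimates for the random propagator

Let $\tilde U$ be the propagator in the medium $W+V_0$. It agrees with $U$ on $[0,\tau]$. Put
$$\tilde u=\tilde U(1,0)1,\qquad S=\tilde U(1,\tau),\qquad\mathcal B=U_0(1-\tau)S^*\chi_A\Pi_K.$$
In operator products, $u(z)$ denotes multiplication by the field.

**Lemma D.1.** *Uniformly in $0\le z'\le z\le\tau$, each object below has expected norm at most $CK^{\eta/4}$ times the stated value.*

1. *Value $1$: the operators $\chi_A\tilde U(1,z)$, $\omega U(z,z')$, $\omega u(z)\Pi_{8K}$ and $\mathcal B$.*
2. *Value $\tau^{1/2}$: the operator $\mathcal D(z)=[U(\tau,z)u(z)-U_0(\tau-z)]\omega\Pi_{8K}$.*
3. *Value $r^{-\gamma}$: the operators $(1-\chi_r)\mathcal B$ and $(1-\Pi_{4K})\mathcal B$.*
4. *Value $\Lambda^{-\gamma}$: the operator $\chi_AS\Pi_{\Lambda/2}$ and the function $\chi_A\tilde u$.*

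*Proof:* For the first two operators, inputs with $|p|>K$ are handled by $L^2$ unitarity, since $\mathsf w$ is comparable to its maximum there. We may thus append $\Pi_K$ to them.

Every operator integrand now contains a spatial cutoff and a frequency cutoff. Its Hilbert–Schmidt norm on the space (17) is at most $CK^4$. We use
$$\|\cdot\|_{S_q}\le\|\cdot\|_{\rm op}^{1-2/q}\|\cdot\|_{\rm HS}^{2/q},\qquad q=40/\eta.$$
All stated values are at least $K^{-1}$. So it suffices, at the cost of a factor $CK^{\eta/4}$, to check the hypothesis of (7) in operator norm. We take
$$w_1=C(1+|k|)^{\beta+\gamma},\qquad w_2=(1+|k|/\Lambda)^{\beta+\gamma}.$$
These weights are admissible because $2(\beta+\gamma)<\nu$.

An integrand with total jump $k$ has norm at most $C(1+|k|/\Lambda)^\beta$. This proves part 1. In part 2, the term without jumps is $O(\tau)$, and every other term has a noise jump in $[0,\tau]$.

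For part 3, each integrand of $U_0(1-\tau)S^*$ is a phase times $e^{-ik\cdot x}$ times a translation by some $d$ with
$$|d|\le\sum_l(1-s_l)|k_l|.$$
The integrand of $(1-\chi_r)\mathcal B$ vanishes unless $|d|\ge r/2$. We may therefore multiply its bound by $(2|d|/r)^\gamma$. Control jumps have $1-s_l\le1/\Lambda$, so the weights absorb $|d|^\gamma$.

For $(1-\Pi_{4K})\mathcal B$, expand $\chi_A$ in plane waves $e^{i\xi\cdot x}$. Only those with $|\xi-k|\ge3K$ contribute. This gains a factor $(\Lambda/K)^\gamma\le r^{-\gamma}$.

In part 4, terms with a noise jump in $[1-\tau,1]$ contribute $O(\tau^{1/2})$. In the other terms, sum over the control jumps first. The operator integrand becomes $\chi_AS_0e^{ik\cdot x}\Pi_{\Lambda/2}$ times a unimodular multiplier, where $k$ is the total noise jump. If $|k|\le\Lambda/2$, its norm is $O(\Lambda^{-1})$ by (18) and Cauchy–Schwarz. Otherwise its norm is at most
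$$C(|k|/\Lambda)^\beta\le C\Lambda^{-\gamma}|k|^{\beta+\gamma}.$$
The same two cases bound the integrand $\chi_AS_0e^{ik\cdot x}$ of $\chi_A\tilde u$. ∎

For $j\ge1$, define
$$\mathcal M_j=\tau^{-j}\int_{0<z_1<\dots<z_j<\tau}\|\chi_A\tilde U(1,z_j)\|_{\rm op}\prod_{l=1}^{j-1}\|\omega U(z_{l+1},z_l)\|_{\rm op}\ \|\omega u(z_1)\Pi_{8K}\|_{\rm op}\,dz.$$
The factors are independent, so $\mathbb E\mathcal M_j\le(CK^{\eta/4})^{j+1}$. By Markov's inequality, the following hold together with probability at least $1/2$ for large $K$:

- $\mathcal M_j\le K^{\eta j}$ for every $j$;
- $\tau^{-1}\int_0^\tau\|\mathcal D(z)\|_{\rm op}\,dz\le K^\eta\tau^{1/2}$;
- $\chi_AS$, $\mathcal B$ and the objects in parts 3 and 4 have norm at most $K^\eta$ times their stated values.

We work on this event.

### C. The hologram

Let $\Psi=\chi(p/4K)-\chi(4p/\Lambda)$. For $g$ supported in $|x|\le2r$, define
$$w_g(z)=U_0(z-1)\Psi g,\qquad V_g(z)=\frac2\tau\,\omega\operatorname{Im}w_g(z),\qquad0\le z\le\tau,$$
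with $V_g=0$ at other times. The spectrum of $w_g$ lies in $\Lambda/4\le|p|\le8K$, and $\|w_g\|_*\le\|g\|_*$.

The kernel of $\Psi$ has bounded $L^1$ norm, so the free dispersive estimate gives
$$\|w_g\|_\infty\le C\|g\|_{L^1}\le Cr\|g\|.$$
The same estimate applies to the differences $g(\cdot+\ell)-g$. By (17) and the product rule for differences, multiplication by $\operatorname{Im}w_g$ has operator norm at most $Cr\|g\|_*$.

Let $\mathcal T(g)$ be $\chi_A$ times the received field in the medium $W+V_0+V_g$. Grouping its series by the number of jumps due to $V_g$ gives
$$\mathcal T(g)=\chi_A\tilde u+\sum_{j\ge1}\mathcal T_j(g),$$
where
$$\mathcal T_j(g)=i^j\int\chi_A\tilde U(1,z_j)V_g(z_j)U(z_j,z_{j-1})\cdots V_g(z_1)u(z_1)\,dz.$$
As a real $j$-linear map, $\mathcal T_j$ has norm at most $C^jr^{j-1}\mathcal M_j$. This expansion defines $\mathcal T$ simultaneously on
$$\mathcal K=\{g:\operatorname{supp}g\subset\{|x|\le2r\},\ \|g\|_*\le CK^\eta\rho\}.$$
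For each fixed $g\in\mathcal K$, it agrees almost surely on our event with the field in the shifted medium. On $\mathcal K$, the sum over $j\ge2$ has Lipschitz constant at most $CK^{3\eta}r\rho$.

The linear term is
$$\mathcal T_1(g)=\frac1\tau\chi_AS\int_0^\tau U(\tau,z)u(z)\,\omega\,(w_g-\bar w_g)(z)\,dz.$$
The bound on $\mathcal D$ lets us replace $U(\tau,z)u(z)$ by $U_0(\tau-z)$. Integration by parts in the kernel of $U_0(z-1)\Psi$ gives $\|(1-\omega)w_g\|_*\le K^{-1}\|g\|$, so we may also remove $\omega$.

The time average of $U_0(\tau-z)w_g(z)$ is exactly $w_g(\tau)$. The conjugate term is $\bar w_g(\tau)$ acted on by
$$\frac1\tau\int_0^\tau e^{-is|p|^2}ds,$$
which has modulus at most $32/\Lambda$ on its spectrum. Therefore
$$\|\mathcal T_1(g)-\chi_ASU_0(\tau-1)\Psi g\|_*\le CK^{2\eta}\tau^{1/2}\|g\|_*.\tag{19}$$

Now let $y=\Pi_Ky$ with $\|y\|_*\le\rho$, and take $g=\chi_r\mathcal By\in\mathcal K$. Unitarity of $S$ gives
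$$\chi_ASU_0(\tau-1)\mathcal By=\chi_A^2y.$$
Also,
$$\Psi g-\mathcal By=\Psi(\chi_r-1)\mathcal By+(\chi(p/4K)-1)\mathcal By-\chi(4p/\Lambda)\mathcal By.$$
Part 3 of Lemma D.1 controls the first two terms. Part 4 controls the third after $\chi_ASU_0(\tau-1)$ is applied. Together with (19), this shows that
$$\Theta(y)=\mathcal T(\chi_r\mathcal By)-\chi_A^2y$$
has Lipschitz constant at most
$$CK^{4\eta}(r^{-\gamma}+r\rho)\longrightarrow0.$$
Moreover, $\|\Theta(0)\|_*\le K^\eta\Lambda^{-\gamma}\le\rho/2$.

The contraction principle gives a solution of $y=-\Pi_K\Theta(y)$ with $\|y\|_*\le\rho$ and $\|\Theta(y)\|_*\le\rho$. On $A$, the received field is then
$$y+\Theta(y)=(1-\Pi_K)\Theta(y).$$
We have thus found $g\in\mathcal K$ with
$$\|\mathcal T(g)\|_{L^2(A)}\le C\rho(\Lambda/K)^\beta.\tag{20}$$

### D. From controls to probability

The function $g$ depends on the noise. We remove this dependence by a covering argument, as in Gaussian small-ball theory [20].

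Expand $g$ in a Fourier series on $[-4r,4r]^2$, and multiply the series by $\chi(x/2r)$. Frequencies above $16K$ contribute less than any fixed power of $K^{-1}$ to $\Psi g$. Only $O(r^2K^2)$ coefficients remain. Hence there is a deterministic finite set $\mathcal N\subset\mathcal K$ with
$$\log|\mathcal N|\le Cr^2K^2\log K,$$
such that every $g\in\mathcal K$ has some $g'\in\mathcal N$ with $\|\Psi(g-g')\|\le K^{-5}$.

By Bernstein's inequality, $\operatorname{Im}(w_g-w_{g'})$ has norm $O(K^{-3})$, both as a function and as a multiplier. The bounds on $\mathcal T_j$ then give $\|\mathcal T(g)-\mathcal T(g')\|\le K^{-1}$.

Let $E$ be the set of media for which $\|u(1)\|_{L^2(A)}^2\le(\Lambda/K)^{2\beta}$. By (20), for large $K$,
$$\sum_{g\in\mathcal N}\Pr(W+V_0+V_g\in E)\ge\tfrac12.$$
For $g\in\mathcal K$, we have $\|g\|_*\le1$, and so
$$\|V_g\|_{\rm CM}^2\le\frac C\tau\sup_{|p|\le8K}\frac{(1+|p|)^{2+\nu}}{\mathsf w(p)^2}\le C\Lambda^3K^{2+\nu-2\beta}.$$
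Apply (6) to the largest term of the sum. For large $K$, this gives
$$-\log\Pr\big(\|u(1)\|_{L^2(A)}^2\le K^{-2\beta(1-\delta)}\big)\le K^{2+\nu-2\beta+4\delta}.$$
Taking $\beta$ close to $\nu/2$ and $\delta$ close to zero proves the lower bound in (4) for one laser. For $M$ lasers, multiply the $M$ independent probabilities. ∎
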